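\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mR}{\mathbb R}
\newcommand{\und}[1]{\underline{#1}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On infinite Schur groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Schur ring over a torsion-free virtually polycyclic group
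comes from a permutation group; in other words, such a group is Schur. We also
find all Schur rings over the finitely generated torsion-free nilpotent groups,
in particular over $\mZ^d$, and over the groups $\mZ^d\times C_p$ with $p$
prime. On the other hand, the free groups of finite rank at least~$14$ are not
Schur.
\end{abstract}

\section{Introduction}

Let $G$ be a group, finite or infinite, and let $\cS$ be a partition of $G$ into
finite sets such that $\{e\}\in\cS$ and $X^{-1}\in\cS$ for all $X\in\cS$. Put
$$
\cA=\Span\{\und{X}:\ X\in\cS\},
$$
where $\und{X}$ is the sum of the elements of $X$ in $\mZ G$. If $\cA$ is closed
under multiplication, then it is called a {\it Schur ring}, or {\it S-ring},
over~$G$, and the members of $\cS$ are its {\it basic sets}. The model example is
due to Schur~\cite{Sch}. Suppose that $\Gamma\le\sym(G)$ contains the right
multiplications and that the stabilizer $\Gamma_e$ has finite orbits. Then these
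orbits are the basic sets of an S-ring, which is said to be {\it schurian}. When
$\Gamma_e$ is a subgroup $K$ of $\aut(G)$, this S-ring is said to be
{\it cyclotomic} and is denoted by $\cyc(K,G)$.\medskip

Schur expected that there are no other S-rings, but Wielandt found
counterexamples~\cite{Wie}. This led P\"oschel~\cite{Poe} to the following notion,
which makes sense without any finiteness assumption.

\begin{definition}
A group is Schur if all S-rings over it are schurian.
\end{definition}

Much is known in the finite case. The classification of the abelian Schur groups
was begun in~\cite{EKP1,EKP2} and completed by Ryabov~\cite{Ry}. Ponomarenko and
Vasil'ev~\cite{PV} proved that a finite Schur group is metabelian and that its
order has at most seven prime divisors.\medskip

The study of the infinite case started in~\cite{BBHMT}, where the S-rings over
$\mZ$ and over the torsion-free locally cyclic groups were determined. For
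$\mZ\times C_p$ the answer was obtained for $p=2$ in~\cite{BBM}, for $p=3$
in~\cite{CH}, and for the Fermat and safe primes in~\cite{BM}, where the general
case was linked with partitions of $C_p$ into difference sets. For $\mZ^2$ it was
obtained under the assumption that a direct factor is a union of basic
sets~\cite{CHW}. To our knowledge, the problem of describing the S-rings over
$\mZ^d$ and $\mZ^d\times C_p$, and of deciding whether they are schurian, has
remained open even for $\mZ^2$ and $\mZ\times C_p$. We solve this problem. For
$\mZ^d$, schurity is a special case of our first main result (the terms are
explained in Section~\ref{s:schemes}).

\begin{theorem}\label{t:main}
Let $\cA$ be an S-ring over a virtually polycyclic group $G$. Then there is a
finite $\cA$-subgroup $H$ such that the quotient of the Cayley scheme of $\cA$
modulo $H$ is schurian and separable. In particular, any torsion-free virtually
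polycyclic group is Schur.
\end{theorem}

For the negative results we use the idea of~\cite{PV} that schurity should be tested on
sections: a non-schurian scheme on a small section, for instance one made from a
difference set, can be lifted to the whole group. Such lifts survive in infinite
groups (Lemma~\ref{l:lift}), and they give Theorem~\ref{t:second}(3). A related construction
shows that being torsion-free is not enough by itself: no free group of finite
rank at least $14$ is Schur (Theorem~\ref{t:free}). To prove Theorem~\ref{t:main},
we descend through $\cA$-subgroups until a
finite one is reached, and show that no obstruction is left above it. The second
main result lists the S-rings explicitly.

\begin{theorem}\label{t:second}
Let $d\ge1$ be an integer and $p$ a prime.
\begin{enumerate}
\item[{\rm(1)}] If $G$ is a finitely generated torsion-free nilpotent group, for
example $\mZ^d$, then $K\mapsto\cyc(K,G)$ is a bijection from the finite subgroups
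of $\aut(G)$ onto the S-rings over~$G$.
\item[{\rm(2)}] Any S-ring over $\mZ^d\times C_p$ is cyclotomic or is a generalized
wreath product of two cyclotomic S-rings, and the group $\mZ^d\times C_p$ is Schur.
\item[{\rm(3)}] If $d\ge2$, $T$ is a finite abelian group and $\mZ^d\times T$ is
Schur, then the Hall $2'$-subgroup of $T$ is trivial or cyclic of prime power order.
\end{enumerate}
\end{theorem}

Thus the S-rings over $\mZ^d$, up to automorphisms of this group, correspond to the
conjugacy classes of finite subgroups of $\GL_d(\mZ)$. There are $13$, $73$ and
$710$ of them for $d=2,3,4$, see~\cite{Br}. Also, for $d\ge2$ and odd square-free
$n$, the group $\mZ^d\times C_n$ is Schur exactly when $n$ is $1$ or a prime. We do
not classify the virtually polycyclic Schur groups with torsion, and we leave open
the free groups of ranks $2,\ldots,13$.\medskip

The descent uses the harmonic cocycles of Mok~\cite{Mok} and
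Korevaar--Schoen~\cite{KS}, in a spectral form close to that of Ozawa~\cite{Oz},
together with a theorem of Shalom~\cite{Sh}. The new point is that the length of
the cocycle can be made constant on the basic sets. Theorem~\ref{t:main} is an
analogue of Trofimov's theorem on vertex-transitive graphs of polynomial
growth~\cite{Tr}, with an S-ring in place of the automorphism group. The groups
$\mZ^d$ and $\mZ^d\times C_p$ are treated in Section~\ref{s:abelian} by Galois
theory, independently of Theorem~\ref{t:main}.\medskip

{\bf Notation.} The identity of a group is denoted by $e$, and the cyclic group of
order $n$ by $C_n$.

The rational span of an S-ring $\cA$ is denoted by $\cA_\mQ$.

For a relation $R$ on $\Omega$ and $x\in\Omega$, we set $R(x)=\{y:\ (x,y)\in R\}$.
The transpose of $R$ is $R^*$, and $R\circ S$ consists of the pairs $(x,y)$ such
that $(x,z)\in R$ and $(z,y)\in S$ for some~$z$.

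\section{Schur rings and Cayley schemes}\label{s:schemes}

By a {\it scheme} $\cX=(\Omega,\cR)$ we mean a partition $\cR$ of
$\Omega\times\Omega$ that contains the diagonal, is closed under transposition, and
has the following two properties. First, $R(x)$ is finite for all $R\in\cR$ and
$x\in\Omega$. Second, if $r(x,y)$ denotes the class containing $(x,y)$, then the
number
$$
c_{RS}^T=|\{z\in\Omega:\ r(x,z)=R,\ r(z,y)=S\}|
$$
depends only on $R$, $S$ and $T=r(x,y)$. The scheme is {\it schurian} if the group
$\aut(\cX)$ of the permutations that fix every class is transitive on every class.
An {\it algebraic isomorphism} onto another scheme is a bijection $R\mapsto R'$ of
the classes that preserves the diagonal, transposition and the numbers $c_{RS}^T$.
The scheme is {\it separable} if each algebraic isomorphism from it is induced by a
bijection of the points.\medskip

An S-ring $\cA$ over $G$ defines the {\it Cayley scheme} $\cX(\cA)$ with the classes
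$\{(x,y):\ yx^{-1}\in X\}$, $X\in\cS$. As in the finite case, every scheme on $G$
whose classes are invariant under the right multiplications arises in this way, and
$\cA$ is schurian exactly when $\cX(\cA)$ is.\medskip

A union of basic sets is an {\it $\cA$-set}, and a subgroup which is an $\cA$-set is
an {\it $\cA$-subgroup}. The elements that have a given coefficient in some
$a\in\cA$ form an $\cA$-set. Hence an $\cA$-set generates an $\cA$-subgroup. The
basic sets contained in an $\cA$-subgroup $N$ define an S-ring $\cA_N$, which is
schurian if $\cA$ is.\medskip

Let $H$ be a finite $\cA$-subgroup and $X\in\cS$. The coefficient of $x\in X$ in
$\und X\,\und H\in\cA$ equals $|X\cap xH|$. So this number $\lambda_X$ does not
depend on $x$, and
\begin{equation}\label{e:XH}
\und X\,\und H=\lambda_X\,\und{XH}.
\end{equation}
It follows that the distinct sets $XH$, $X\in\cS$, form a partition of $G$, and so
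do the sets $HXH$. The relations $\{(Hx,Hy):\ yx^{-1}\in HXH\}$ form a scheme on the
right cosets of $H$, the {\it quotient} of $\cX(\cA)$ modulo~$H$. If $H$ is normal,
then this is the Cayley scheme of an S-ring over~$G/H$.\medskip

We say that a point $z$ {\it separates} a set $F\subseteq\Omega$ if the classes
$r(z,y)$, $y\in F$, are pairwise distinct. The next lemma is an infinite version of
an argument known for partly regular coherent configurations, cf.~\cite{PV2}.

\begin{lemma}\label{l:sep}
Let $\cX$ be a scheme on a countable set. If every finite set of points is separated
by some point, then $\cX$ is schurian and separable.
\end{lemma}
\begin{proof}
Let $R\mapsto R'$ be an algebraic isomorphism onto a scheme $\cX'$; we extend it to
unions of classes. Take pairs $(x,y)$ and $(x',y')$ with $r(x',y')=r(x,y)'$. Both
assertions will follow if we find a bijection of the points that induces the
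algebraic isomorphism and takes $(x,y)$ to $(x',y')$.

Let $S=S^*$ be a union of finitely many classes, including the diagonal and
$r(x,y)$. Then $Q=S\circ S\circ S$ is also a finite union of classes, and
$Q'=S'\circ S'\circ S'$. Choose $z$ separating $Q(x)$, and then $z'$ such that
$r(z',x')=r(z,x)'$ and $r(z',y')=r(z,y)'$. For any classes $R\subseteq Q$ and $T$,
the sets
$$
R(x)\cap T(z)\quad\text{and}\quad R'(x')\cap T'(z')
$$
have the same size, which is at most~$1$. This defines a bijection $w\mapsto w'$ from
$Q(x)$ onto $Q'(x')$ such that $r(x',w')=r(x,w)'$ and $r(z',w')=r(z,w)'$. It takes
$x$ to $x'$ and $y$ to $y'$, and it shows that $z'$ separates $Q'(x')$.

Let $v,w\in S(x)$. Since $r(z',v')=r(z,v)'$, there is a point $w''$ with
$r(v',w'')=r(v,w)'$ and $r(z',w'')=r(z,w)'$. As $r(v,w)\subseteq S\circ S$, this point
lies in $Q'(x')$, and hence $w''=w'$. Thus $r(v',w')=r(v,w)'$ for all $v,w\in S(x)$.
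Now let $S$ run through an increasing sequence that exhausts the classes. Only
finitely many bijections $S(x)\to S'(x')$ occur at each step, so K\"onig's lemma
gives the required map.
\end{proof}

The following lemma carries the lifting of~\cite[Section~2]{PV} over to infinite
groups.

\begin{lemma}\label{l:lift}
Let $G$ be a Schur group.
\begin{enumerate}
\item[{\rm(1)}] Every finite subgroup of $G$ is Schur.
\item[{\rm(2)}] Let $G=\Lambda_1\times\Lambda_2\times T$ be abelian, where $T$ is
finite, and let $T_1\le T$. Then any S-ring $\cB$ over $\Lambda_1\times T_1$ for which
$T_1$ is a $\cB$-subgroup is schurian.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case it is enough to realize a given S-ring $\cB$ as $\cA_N$, where $\cA$ is
an S-ring over $G$ and $N$ is an $\cA$-subgroup.

If $\cB$ is an S-ring over a finite subgroup $H$, take the basic sets of $\cB$ and the
double cosets $HgH$ with $g\notin H$. The sums of all double cosets span a ring, and
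multiplication by an element of $H$ fixes each of them. So we obtain an S-ring.

In case (2), write $\bar X$ for the projection to $\Lambda_1$ of a basic set $X$ of
$\cB$, and put $D=T\setminus T_1$. Take the sets $Xg$ and, if $D\ne\varnothing$, the sets
$\bar XgD$, where $g\in\Lambda_2$. By~\eqref{e:XH} the sums $\und{\bar X}$ span a ring,
and $\und X\,\und D=\lambda_X\und{\bar X}\,\und D$. Moreover, $\und D^2$ is a linear
combination of $\und{T_1}$ and $\und D$, and $\bar XT_1$ is a $\cB$-set. So we again
obtain an S-ring.
\end{proof}

By statement (1) and~\cite{PV}, the finite subgroups of any Schur group are
metabelian.

\section{Some non-Schur groups}

Our first example imitates the cyclic gluing of multipliers that was used for finite
abelian groups in~\cite{EKP2}.

\begin{lemma}\label{l:pq}
Let $p$ and $q$ be odd primes, possibly equal, and $T=C_p\times C_q$. Then there is a
non-schurian S-ring $\cA$ over $\mZ^2\times T$ for which $T$ is an $\cA$-subgroup.
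\end{lemma}
\begin{proof}
We write the group additively, with elements $(a,b,u,v)$. Partition it into the sets
$$
\{\pm(0,0,u,v)\},\quad \{\pm(a,0,u,*)\},\quad \{\pm(0,b,*,v)\},\quad
\{(\pm a,\pm b,*,*)\},
$$
where $a,b\ne0$, a star runs through all values, and the two signs in the last set are
independent. The span $\cA$ of this partition is the sum of four modules
$\cA_0,\ldots,\cA_3$. Here $\cA_0$, $\cA_1$ and $\cA_2$ consist of the elements that are
invariant under negation and are, respectively, supported on $T$; supported on
$\{b=0\}$ and $C_q$-invariant; supported on $\{a=0\}$ and $C_p$-invariant. The module
$\cA_3$ consists of the $T$-invariant elements that are invariant under the sign change
of $a$ and under that of $b$. Clearly, $\cA_i\cA_i$ and $\cA_0\cA_i$ lie in $\cA_i$. Any
other product $\cA_i\cA_j$ consists of $T$-invariant elements whose images in
$\mZ[\mZ^2]$ are invariant under both sign changes, so it lies in $\cA_3$. Thus $\cA$ is
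an S-ring.

If $\cA$ is schurian, then some $f\in\aut(\cX(\cA))$ fixes $0$ and takes $(1,1,0,0)$ to
$(1,-1,0,0)$. Since $f$ preserves $|a-a'|$ and $|b-b'|$ for every pair of points, it acts
on the first two coordinates by $(a,b)\mapsto(a,-b)$. Put
$$
t=(0,0,1,1),\qquad x=(1,0,1,1),\qquad y=(0,1,1,1).
$$
The map $f$ fixes each basic set. So $f(t)=\delta t$ with $\delta=\pm1$, the third
coordinate of $f(x)$ is $1$, and the fourth coordinate of $f(y)$ is $-1$. The element
$f(x)-f(t)$ lies in the basic set of $x-t=(1,0,0,0)$, whence $\delta=1$. The element
$f(y)-f(t)$ lies in the basic set of $y-t=(0,1,0,0)$, whence $\delta=-1$. This is a
contradiction.
\end{proof}

A free group has no finite subgroup from which to lift. However, a finite scheme can be
placed on the translates of a finite subset. The construction is a variant of the free
product of S-rings, cf.~\cite{BBHMT}.

\begin{theorem}\label{t:free}
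If there is a non-schurian scheme on $k$ points, then no free group of finite rank
$r\ge k-1$ is Schur. In particular, this is so for $r\ge14$.
\end{theorem}
\begin{proof}
Let $\cY_1$ be the given scheme, and let $\cY_2,\ldots,\cY_{r-k+2}$ be copies of the scheme
on two points. Assume that $\cY_i$ is defined on $\{0,\ldots,k_i-1\}$. Let $F$ be free on
the $r$ generators $a_{ij}$, $1\le j<k_i$, and put $a_{i0}=e$. For $x\in F$, call the set
$\{a_{ij}x:\ 0\le j<k_i\}$ an {\it $i$-block}, and transfer $\cY_i$ to it by
$j\mapsto a_{ij}x$. Every point lies in exactly $k_i$ of the $i$-blocks. The blocks are the
vertex sets of stars that partition the edges of the Cayley tree of $F$. Hence the
incidence graph of points and blocks is a tree.

Regard the non-diagonal classes of the schemes $\cY_i$ as distinct letters. The path from
$x$ to $y$ in this tree reads one letter in each block it crosses, and so defines a word.
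Let $A_w$ be the adjacency matrix of the set of pairs with word $w$. These sets are
invariant under the right multiplications and are permuted by transposition, and each
$A_w$ has finite row sums. Let $R$ be a letter of $\cY_i$. If $w$ does not begin with a
letter of $\cY_i$, then $A_RA_w=A_{Rw}$. If $w=Sw'$ with $S$ a letter of $\cY_i$, then
$$
A_RA_w=A_{Rw}+\sum_T c_{RS}^T\,A_{Tw'}+c_{RS}^{I}\,(k_i-\delta)\,A_{w'}.
$$
Here $T$ runs over the letters of $\cY_i$, $I$ is the diagonal, and $\delta$ is $1$ or $0$
according as $w'$ does or does not begin with a letter of $\cY_i$. Indeed, consider the
first two steps of a walk counted by $A_RA_w$. The three terms correspond to these steps
lying in different blocks, lying in one block without returning to the initial point, and
returning to it. By induction on the length, each $A_w$ is a polynomial in the matrices
$A_R$. So the span of the $A_w$ is a ring, and we have a Cayley scheme over~$F$.

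The blocks are the maximal cliques of the graph defined by the one-letter words. Therefore
an automorphism that takes a pair of distinct points of a $1$-block to a pair in the same
block induces an automorphism of $\cY_1$. As $\cY_1$ is not schurian, neither is our scheme.

The S-ring of~\cite[Section~5]{PV} built from the Paley difference set in $C_{19}$ allows us
to take $k=38$. The non-schurian scheme of the doubly regular tournament on $15$
vertices~\cite{HM} allows us to take $k=15$.
\end{proof}

\section{Case of abelian group}\label{s:abelian}

In this section $G=\Lambda\times T$ is written multiplicatively, $\Lambda$ is free abelian of
finite rank, and $T$ is trivial or of prime order $p$. Let $\cA$ be an S-ring over $G$. For a
finite $\cA$-set $Y$ and a prime $q$, we have Schur's congruence
\begin{equation}\label{e:frob}
\und Y^{\,q}\equiv\sum_{y\in Y}y^q\pmod q.
\end{equation}
So $Y^{(q)}=\{y^q:\ y\in Y\}$ is an $\cA$-set whenever the $q$th power map is injective
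on~$Y$.\medskip

First we note that $T$ is an $\cA$-subgroup. Indeed, let $|T|=p$, let a basic set $X$ meet
$T$, and take a prime $q\equiv1\pmod p$. Then $X^{(q)}$ is an $\cA$-set of size $|X|$ that
meets $X$, so $X^{(q)}=X$. The projection of $X$ to $\Lambda$ is finite and is permuted by the
$q$th power map. Hence it is trivial.\medskip

Call a basic set $X$ {\it light} if $T=1$ or $X\ne XT$. When $|T|=p$, this means that
$\lambda_X<p$, where $\lambda_X$ is as in~\eqref{e:XH} with $H=T$. The light sets generate an
$\cA$-subgroup $U$, which contains $T$.

\begin{lemma}\label{l:galois}
There is a finite group $K\le\aut(U)$ such that every light basic set is a $K$-orbit, and
every other $K$-orbit is a union of $T$-cosets.
\end{lemma}
\begin{proof}
Let $X$ be light. We claim that $\sum_{x\in X}x^n\in\cA$ for every $n\ge1$. If $n$ is coprime to
$|T|$, this follows by repeated use of~\eqref{e:frob}. Otherwise put $Y=X^{(p)}\subset\Lambda$.
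Then $\und X^{\,p}\equiv\lambda_X\und Y\pmod p$ with $0<\lambda_X<p$, so $Y$ is an $\cA$-set. All
power maps are injective on $\Lambda$, and therefore
$$
\sum_{x\in X}x^n=\lambda_X\sum_{y\in Y}y^{n/p}\in\cA.
$$
By Newton's identities, the polynomial $\prod_{x\in X}(t-x)$ has its coefficients in
$(\cA_U)_\mQ$.

Put $\varepsilon=e$ if $T=1$, and $\varepsilon=e-\und T/p$ otherwise. This is an idempotent of
$(\cA_U)_\mQ$. The ring $\varepsilon\mQ U$ is the group algebra of the free abelian group
$U\cap\Lambda$ over $\mQ$ or over the $p$th cyclotomic field, so it is a domain. The map
$u\mapsto\varepsilon u$ embeds $U$ in its group of units. Let $L$ and $L_0$ be the fields of
fractions of $\varepsilon\mQ U$ and of its subring $B=\varepsilon(\cA_U)_\mQ$. Finitely many light
sets generate $U$. Thus $L$ is the splitting field over $L_0$ of finitely many polynomials
$\prod_{x\in X}(t-\varepsilon x)$, and $L/L_0$ is a finite Galois extension. Its group $K$ leaves
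$\varepsilon X$ invariant for every light $X$. So $K$ acts faithfully by automorphisms on
$\varepsilon U\simeq U$, and each light set is $K$-invariant.

Let $E$ be the orthogonal projection of $\mQ U$ onto $(\cA_U)_\mQ$. It replaces a group element by
the average of its basic set. For $a\in(\cA_U)_\mQ$, multiplication by $a$ and its adjoint both
preserve $(\cA_U)_\mQ$, so $E$ commutes with multiplication by $a$. Let $O\subset U$ be a
$K$-orbit. Then $\varepsilon\und O\in L_0$, that is, $a\varepsilon\und O=a'$ for some $a,a'\in B$ with
$a\ne0$. Applying $E$, we get $a\varepsilon E(\und O)=a'$. Cancelling $a$ in the domain
$\varepsilon\mQ U$ gives
\begin{equation}\label{e:O}
\varepsilon\,\bigl(\und O-E(\und O)\bigr)=0.
\end{equation}
If $T=1$, then $\und O=E(\und O)$. So $O$ is an $\cA$-set contained in a basic set, and we are done.

Let $|T|=p$. Then~\eqref{e:O} says that $\und O-E(\und O)$ is constant on the $T$-cosets. If $O$
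lies in a light set $X$, then this element is supported on $X$, which contains no $T$-coset. Hence
the element is zero, and $O=X$. Otherwise $O$ meets no light set. In this case $E(\und O)$ is
constant on the $T$-cosets, and hence so is $\und O$.
\end{proof}

For $T=1$ we have $U=G$, which gives the following.

\begin{corollary}\label{c:lattice}
Every S-ring over $\mZ^d$ equals $\cyc(K,\mZ^d)$ for a finite group $K\le\GL_d(\mZ)$.\qed
\end{corollary}

\begin{theorem}\label{t:Cp}
Let $|T|=p$. Then there are finite groups $K\le\aut(U)$ and $W\le\aut(G/T)$ that induce the same
group on $U/T$ and have the following properties:
\begin{enumerate}
\item[{\rm(1)}] the basic sets inside $U$ are the orbits of $K$,
\item[{\rm(2)}] the basic sets outside $U$ are the full preimages of the orbits of $W$ outside
$U/T$.
\end{enumerate}
Moreover, $\cA$ is schurian.
\end{theorem}
\begin{proof}
Take $K$ from Lemma~\ref{l:galois}. By Corollary~\ref{c:lattice}, the quotient S-ring over $G/T$ is
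$\cyc(W,G/T)$ with $W$ finite. A basic set that is not light is the preimage of a $W$-orbit, and this
proves~(2). The group $W$ leaves $U/T$ invariant. Denote by $\bar K$ and $\bar W$ the groups induced on
$U/T$ by $K$ and~$W$.

A free abelian group is not a finite union of subgroups of infinite index. So we can choose $x\in U$
such that distinct elements of $\bar K\cup\bar W$ take distinct values at $xT$. Suppose that the basic
set of $x$ is not light. By Lemma~\ref{l:galois}, the $K$-orbit of $x$ contains $xT$. By the choice of
$x$, the kernel of $K\to\bar K$ is then transitive on $xT$, so it contains an element $\sigma$ of order
$p$. This element is trivial on $T$ and on $U/T$, and it moves some point $y$ of a light set. Then the
$\langle\sigma\rangle$-orbit of $y$ is $yT$, which is impossible.

Thus the basic set of $x$ is light, and so it is a $K$-orbit. Hence the orbits of $xT$ under $\bar K$ and
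$\bar W$ coincide, and $\bar K=\bar W$ by the choice of $x$. Statement~(1) now follows from
Lemma~\ref{l:galois}, since a $K$-orbit that is not light is the preimage of a $\bar K$-orbit.

Finally, let $k\in K$ and $w\in W$ agree on $U/T$. Take representatives $g_i$ of the cosets of $U$, with
$g_0=e$. Choose any $g_i'\in w(g_iT)$, with $g_0'=e$, and put
$$
f(g_iu)=g_i'\,k(u),\qquad u\in U.
$$
The permutation $f$ fixes $e$, induces $w$ on $G/T$, and acts as $k$ on the quotients $yx^{-1}$ of points
in one $U$-coset. By (1) and (2), it is an automorphism of $\cX(\cA)$. Since $\bar K=\bar W$, every $k$ and
every $w$ occurs. Varying $k$, $w$ and the $g_i'$, we see that these permutations are transitive on each
basic set.
\end{proof}

\section{Harmonic cocycles}

Let $\rho$ be an orthogonal representation of $G$ on a real Hilbert space. A {\it cocycle} is a map $b$
from $G$ to this space such that $b(gh)=b(g)+\rho(g)b(h)$. Equivalently, $g\cdot v=\rho(g)v+b(g)$ is an
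action by isometries. The cocycles $g\mapsto\rho(g)v-v$ are the {\it coboundaries}. We use the following
result.

\begin{theorem}[Shalom {\cite[Theorem~1.13]{Sh}}]\label{t:shalom}
Let $G$ be polycyclic. If a unitary representation of $G$ has no nonzero finite-dimensional
subrepresentation, then each of its cocycles is a pointwise limit of coboundaries.
\end{theorem}

By complexification, the same holds for orthogonal representations. It also holds for virtually
polycyclic groups. Indeed, the hypothesis passes to a subgroup of finite index, and the conclusion means
that the isometric action has almost fixed points. Averaging over coset representatives turns almost fixed
points of the subgroup into those of the whole group.

\begin{lemma}\label{l:action}
Let $\cA$ be an S-ring over an infinite virtually polycyclic group $G$. Then $G$ acts by isometries on a
Euclidean space $V$ of finite positive dimension so that
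\begin{enumerate}
\item[{\rm(1)}] the function $g\mapsto\|g\cdot0\|$ is constant on each basic set of $\cA$,
\item[{\rm(2)}] no nonempty proper affine subspace of $V$ has a finite $G$-orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a finite generating $\cA$-set $S=S^{-1}$, and let $\mu$ be the uniform probability measure on $S$. Call
a cocycle $b$ {\it harmonic} if $\sum_s\mu(s)b(s)=0$. In this case, for any vector $v$,
$$
\sum_s\mu(s)\langle b(s),\rho(s)v-v\rangle=-\sum_s\mu(s)\langle b(s^{-1})+b(s),v\rangle=0.
$$
Hence a nonzero harmonic cocycle is not a pointwise limit of coboundaries.\medskip

{\bf Step 1: a harmonic cocycle satisfying (1).} Consider the operator $\Delta f=f-\mu*f$ on the real space
$\ell^2(G)$. It is positive semidefinite and commutes with the right translations. It is injective because $G$
is infinite, and $0$ lies in its spectrum because $G$ is amenable~\cite[Appendix~G]{BHV}. So its spectral
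projection $P_n$ for the interval $[0,1/n]$ is nonzero. Since $P_n$ commutes with the right translations, the
vector $\xi_n=P_n\delta_e$ is nonzero too. The operator $P_n$ is a strong limit of polynomials in $\Delta$, and
all convolution powers of $\mu$ lie in $\cA_\mQ$. Therefore $\xi_n$ is constant on the basic sets. Put
$$
\kappa_n=\langle\Delta\xi_n,\xi_n\rangle^{1/2}>0,\qquad
b_n(g)=\kappa_n^{-1}P_n(\delta_{g^{-1}}-\delta_e).
$$
Then $b_n$ is a cocycle for the right regular representation, and
$$
\|b_n(g)\|^2=2\kappa_n^{-2}\bigl(\xi_n(e)-\xi_n(g^{-1})\bigr).
$$
This function is constant on the basic sets. Moreover,
$$
\sum_s\mu(s)\|b_n(s)\|^2=2,\qquad
\Bigl\|\sum_s\mu(s)b_n(s)\Bigr\|^2=\kappa_n^{-2}\|\Delta\xi_n\|^2\le\frac1n.
$$
By the first equality and the cocycle identity, $\|b_n(g)\|$ is bounded for each $g$. So along a subsequence
the functions $\|b_n(\cdot)\|^2$ converge pointwise. The limit is conditionally of negative type. Hence it has
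the form $\|b(\cdot)\|^2$, where $b$ is a cocycle for an orthogonal representation $\rho$ on a space $\cH$ in
which the span of $b(G)$ is dense~\cite[Section~2.10]{BHV}. For any cocycle we have
$$
2\langle b(g),b(h)\rangle=\|b(g)\|^2+\|b(h)\|^2-\|b(g^{-1}h)\|^2,
$$
so the inner products converge as well. Thus $b$ is nonzero and harmonic, and the corresponding action
satisfies~(1).\medskip

{\bf Step 2: $\cH$ has finite dimension.} The component of $b$ in any nonzero closed invariant subspace is a
nonzero harmonic cocycle. By Theorem~\ref{t:shalom}, each such subspace contains a nonzero finite-dimensional
subrepresentation. So $\cH$ is an orthogonal sum of finite-dimensional irreducible representations. On each
summand $U$, the component of $b$ is not a coboundary, so it defines an action with no fixed point.

Only finitely many isomorphism types of $U$ can occur. To see this, fix a series $1=G_0\le\cdots\le G_l=G$ of
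normal subgroups whose factors are finite or finitely generated abelian. Let $G_i$ be the first term that acts
nontrivially on the affine space $U$, and put $M=G_i/G_{i-1}$. Suppose that the linear part of the action of $M$
is nontrivial. By irreducibility, it has no nonzero invariant vector, so $M$ has at most one fixed point. Such a
point exists. For finite $M$ it is the barycenter of an orbit. For abelian $M$, we complexify and split $U$ into
lines with nontrivial characters; on each line some element of $M$ has a unique fixed point, which is then fixed
by all of $M$. The fixed point of $M$ is fixed by $G$, a contradiction. Hence $M$ acts by translations. It
follows that $M$ is abelian and that $U$ is a quotient of the finite-dimensional $G$-module $M\otimes\mR$. This
leaves finitely many types.

Each type also has finite multiplicity. Indeed, the components of $b$ in mutually orthogonal copies of $U$ are
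linearly independent cocycles with values in $U$, because the span of $b(G)$ is dense. The space of such cocycles
has finite dimension, since $G$ is finitely generated. So we may put $V=\cH$.\medskip

{\bf Step 3: proof of (2).} Let $F_1,\ldots,F_m$ be a finite orbit of nonempty proper affine subspaces. The
function $Q(v)=\sum_i\dist(v,F_i)^2$ is $G$-invariant. Write $Q=q+\ell+Q(0)$, where $\ell$ is linear and $q$ is a
quadratic form. Then $q$ is nonzero, positive semidefinite and $\rho$-invariant. Since $b$ is harmonic,
$$
Q(0)=\sum_s\mu(s)Q(b(s))=\sum_s\mu(s)q(b(s))+Q(0).
$$
So the kernel of $q$ is a $\rho$-invariant subspace that contains $b(S)$. It therefore contains $b(G)$, which spans
$V$. Thus $q=0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:position}
In the setting of Lemma~\ref{l:action}, let $\Pi$ be an affine hyperplane of $V$. Then there are
$x_1,x_2,\ldots\in G$ such that no point of $V$ lies in $x_i^{-1}\cdot\Pi$ for more than $\dim V$ indices $i$.
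\end{lemma}
\begin{proof}
We first show that for any $v_1,\ldots,v_m\in V$ there is $x\in G$ such that $x\cdot v_j\notin\Pi$ for all $j$. Let
$G^0$ be the preimage in $G$ of the identity component, in the Zariski topology, of the image of $G$ in the affine
group. This subgroup has finite index, and its image is irreducible. If there were no such $x$, then by
irreducibility $G^0\cdot v_j\subseteq\Pi$ for a single $j$. The affine hull of $G^0\cdot v_j$ would then contradict
Lemma~\ref{l:action}(2).

Now suppose that $x_1,\ldots,x_i$ have been chosen. Pick a point in each nonempty intersection of some of the
hyperplanes $x_1^{-1}\cdot\Pi,\ldots,x_i^{-1}\cdot\Pi$. Choose $x_{i+1}$ so that $x_{i+1}^{-1}\cdot\Pi$ avoids all these
points. Then in any subfamily with a common point, each successive hyperplane lowers the dimension of the
intersection. So the subfamily has at most $\dim V$ members.
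\end{proof}

\section{Proof of Theorem~\ref{t:main}}

Call a partition $\pi$ of $G$ into finite cells {\it equitable} if, for every basic set $X$ and every cell $C$, the
number
$$
|\{y\in C:\ xy^{-1}\in X\}|
$$
depends only on the cell containing $x$. Equivalently, the sums of the cells span a left $\cA$-module. Any right
translate of an equitable partition is equitable. Its trace on an $\cA$-subgroup $N$ is equitable for $\cA_N$. For
$g\in G$, put
$$
D(g,\pi)=\{x\in G:\ x\text{ and }gx\text{ lie in the same cell of }\pi\}.
$$

\begin{lemma}\label{l:small}
Let $\cA$ be an S-ring over a virtually polycyclic group $G$. Then there is a finite $\cA$-subgroup $H$ with the
following property. For any $g\in G\setminus H$ and $\eta>0$, there is a finitely supported probability measure $\nu$
on $G$ such that $\nu(D(g,\pi))\le\eta$ for all equitable partitions~$\pi$.
\end{lemma}
\begin{proof}
We use induction on the Hirsch length. If $G$ is finite, take $H=G$. Otherwise consider the action of
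Lemma~\ref{l:action}, and let $N$ be the stabilizer of $0$. By statement (1) of that lemma, $N$ is an $\cA$-subgroup. By
statement (2), it has infinite index, so it has smaller Hirsch length~\cite[Chapter~1]{Seg}. Let $H$ be the finite
subgroup obtained by induction for $\cA_N$. If $g\in N\setminus H$, then the measure on $N$ given by induction works for
$G$: apply it to the trace of $\pi$ on $N$.

Let $g\notin N$. Then the points equidistant from $0$ and $g^{-1}\cdot0$ form a hyperplane $\Pi$. Take an equitable
partition $\pi$, fix one of its cells $C$, and let $c$ be the barycenter of the family $y^{-1}\cdot0$, $y\in C$. By
Lemma~\ref{l:action}(1), the function
$$
x\mapsto\sum_{y\in C}\|xy^{-1}\cdot0\|^2=\sum_{y\in C}\|y^{-1}\cdot0-x^{-1}\cdot0\|^2
$$
is constant on the cells of $\pi$. Up to an additive constant, it equals
$|C|\,\|c-x^{-1}\cdot0\|^2=|C|\,\|x\cdot c\|^2$. Thus for $x\in D(g,\pi)$ we have $\|gx\cdot c\|=\|x\cdot c\|$, that is,
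$$
c\in x^{-1}\cdot\Pi.
$$
The point $c$ depends on $\pi$, but $\Pi$ does not. Let $\nu$ be the average of the point masses at the elements
$x_1,\ldots,x_k$ of Lemma~\ref{l:position}. Then $\nu(D(g,\pi))\le\dim V/k$ for every $\pi$, and it remains to take $k$
large.
\end{proof}

Turn to the theorem, and let $H$ be as in Lemma~\ref{l:small}. The group $G$ is amenable, so it carries a left-invariant
mean $m$. Let $\pi$ be equitable and $g\notin H$. Applying Lemma~\ref{l:small} to all right translates of $\pi$, we obtain
$$
\sum_{y\in G}\nu(y)\,1_{D(g,\pi)}(yx)\le\eta\qquad\text{for all }x\in G.
$$
Taking the mean over $x$ gives $m(D(g,\pi))\le\eta$. As $\eta$ is arbitrary,
\begin{equation}\label{e:null}
m(D(g,\pi))=0.
\end{equation}

Now let $\pi$ be the partition into the sets $XH$, $X\in\cS$. It is equitable by~\eqref{e:XH}. Take distinct cosets
$Hy_1,\ldots,Hy_n$. For $i\ne j$ and $h\in H$, the element $hy_iy_j^{-1}$ is not in $H$. By~\eqref{e:null}, the finitely many
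sets
$$
y_j^{-1}D(hy_iy_j^{-1},\pi),\qquad i\ne j,\ h\in H,
$$
have mean zero. So some $u\in G$ lies in none of them. This means that $hy_iu$ and $y_ju$ lie in different cells of $\pi$
whenever $i\ne j$ and $h\in H$. Consequently, the elements $y_1u,\ldots,y_nu$ lie in pairwise distinct sets $HXH$. In other
words, the point $Hu^{-1}$ separates $\{Hy_1,\ldots,Hy_n\}$ in the quotient scheme. By Lemma~\ref{l:sep}, this scheme is
schurian and separable. If $G$ is torsion-free, then $H=1$, and $\cA$ itself is schurian.\qed

\section{Proof of Theorem~\ref{t:second}}

To prove statement (1), let $\cA$ be an S-ring over a finitely generated torsion-free nilpotent group $G$. Denote by $K$
the stabilizer of $e$ in $\aut(\cX(\cA))$. By Theorem~\ref{t:main}, the orbits of $K$ are the basic sets. Choose a finite
generating $\cA$-set $S=S^{-1}$ that does not contain $e$. Then $K$ acts by automorphisms on the Cayley graph defined by $S$.
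We use the theorem of Morris, Morris and Verret~\cite{MMV}: an automorphism of a connected Cayley graph of finite valency
over a torsion-free nilpotent group is a group automorphism whenever it fixes $e$. It follows that $K\le\aut(G)$. Since $K$
acts faithfully on $S$, it is finite, and $\cA=\cyc(K,G)$.

Suppose also that $\cA=\cyc(K',G)$. Then $K'\le K$. Roots in $G$ are unique, so the fixed points of a nontrivial
automorphism form a subgroup of infinite index. By B.~H.~Neumann's lemma, finitely many such subgroups do not cover $G$.
Hence $K$ has a regular orbit. This is also an orbit of $K'$, and so $K'=K$.\medskip

Statement (2) follows from Theorem~\ref{t:Cp}. If $U=G$ there, then the S-ring is cyclotomic. Otherwise, properties (1) and
(2) of that theorem say precisely that it is the generalized wreath product of $\cyc(K,U)$ and $\cyc(W,G/T)$ over the
section $U/T$.\medskip

Finally, suppose that the conclusion of statement (3) fails. Then $T$ has a subgroup $T_1\simeq C_p\times C_q$ with $p$ and
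$q$ odd primes, possibly equal. Lemma~\ref{l:pq} gives a non-schurian S-ring over $\mZ^2\times T_1$ for which $T_1$ is a union
of basic sets. By Lemma~\ref{l:lift}(2) with $\Lambda_1=\mZ^2$ and $\Lambda_2=\mZ^{d-2}$, the group $\mZ^d\times T$ is not
Schur.\qed

\end{document}
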